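# A short proof of the Pohožaev identity for mixed fractional $p$-Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perera and Sportelli recently proved a Pohožaev identity for finite-energy solutions of
$$(-\Delta)^{s_1}_{p_1}u+(-\Delta)^{s_2}_{p_2}u=\lambda|x|^{-b}|u|^{q-2}u\quad\text{in }\mathbb R^N$$
under the condition $2b>\max\{q,2\}$. We give a one-page proof of their theorem. A single pointwise inequality replaces their dyadic decomposition, weighted interpolation and weighted embedding theorem. The same inequality removes the condition for radial solutions when $s_2>1/2$ and $s_2p_2>1$. In that range it covers the unweighted case $b=0$, which they left open.

## 1. Introduction

### The theorem

For $i=1,2$, let $0<s_i<1<p_i<\infty$ with $s_ip_i<N$, and put $p_i^*=Np_i/(N-s_ip_i)$. Write $J_p(a)=|a|^{p-2}a$ and
$$
K_i(u)=\iint\frac{|u(x)-u(y)|^{p_i}}{|x-y|^{N+s_ip_i}}\,dx\,dy,\qquad L(u)=\int\frac{|u|^q}{|x|^b}\,dx .
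$$
Unless indicated otherwise, integration variables range over $\mathbb R^N$.

Let $\dot W^{s_i,p_i}$ be the completion of $C_c^\infty(\mathbb R^N)$ in the norm $K_i^{1/p_i}$. As usual, it is regarded as a subspace of $L^{p_i^*}$ through the fractional Sobolev inequality $\|u\|_{p_i^*}^{p_i}\le CK_i(u)$ [4, Theorem 6.5]. Set $W=\dot W^{s_1,p_1}\cap\dot W^{s_2,p_2}$, and let $\mathcal H$ be the convex hull of the four points
$$
(p_1^*,0),\qquad (p_2^*,0),\qquad (p_1,s_1p_1),\qquad (p_2,s_2p_2).
$$
Every $(q,b)\in\mathcal H$ has $q>1$ and $0\le b<N$.

A *weak solution* is a function $u\in W$ such that
$$
\sum_{i=1}^2\iint\frac{J_{p_i}(u(x)-u(y))\,(v(x)-v(y))}{|x-y|^{N+s_ip_i}}\,dx\,dy=\lambda\int\frac{J_q(u)\,v}{|x|^b}\,dx \tag{1}
$$
for all $v\in W$. A *weak radial solution* is a radial $u\in W$ that satisfies (1) for all radial $v\in W$. In both cases the choice $v=u$ gives
$$
K_1(u)+K_2(u)=\lambda L(u). \tag{2}
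$$

**Theorem 1.** *Let $\lambda\in\mathbb R$, and let $(q,b)\in\mathcal H$ satisfy*
$$
2b>\max\{q,2\}. \tag{C}
$$
*Then every weak solution, and every weak radial solution, satisfies*
$$
\sum_{i=1}^2\frac{N-s_ip_i}{p_i}\,K_i(u)=\lambda\,\frac{N-b}{q}\,L(u). \tag{3}
$$

This contains the main theorem of Perera and Sportelli [11, Theorem 2.1]. They assume in addition that
$$
s_1<s_2,\qquad p_2<p_1,\qquad s_1p_1<s_2p_2<N<\alpha:=\frac{(s_2-s_1)p_1p_2}{p_1-p_2}. \tag{4}
$$
With $\beta=(s_2p_2-s_1p_1)/(p_1-p_2)$, they write the identity as
$$
(\alpha-N)\sum_{i=1}^2\frac{K_i(u)}{p_i}=\frac{\lambda\,(b-N+\beta q)}{q}\,L(u).
$$
Since $\beta+s_i=\alpha/p_i$, this is $\beta$ times (2) minus (3).

### Earlier results

For a single fractional $p$-Laplacian in $\mathbb R^N$, Ambrosio [1] proved the Pohožaev identity for solutions in $W^{s,p}\cap C^{1,1}$. Anthal and Garain [3] treated solutions in $W^{s,p}\cap W^{1,p}$ by the difference-quotient method of Liu and Liu [8]. Malhotra, Gupta and Sreenadh [9] applied that method to bounded continuous solutions of mixed local-nonlocal equations. Ortega [10] used regularity theory to treat bounded weak solutions for a single operator in bounded $C^2$ domains, when $s>\max\{1/2-1/p,0\}$.

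None of these results contains the theorem of Perera and Sportelli. Their proof is the only one I know, and as they remark, it also applies to nonradial solutions. It tests the equation with $t^\beta u(t\,\cdot)-u$, discards the convexity remainders of the two operators, and shows that the remainder of the potential is $o(|t-1|)$. The last step is the main analytic work. It rests on:

1. a weighted estimate for dilations, proved by decomposing $\mathbb R^N$ into dyadic annuli [11, Lemma 4.10];
2. interpolation between four weighted Lebesgue norms, after a projective change of the exponents [11, Lemma 4.11];
3. a transfer of the estimate to the scaling $t^\beta u(t\,\cdot)$ [11, Corollary 4.12];
4. a weighted embedding theorem, whose proof uses the fractional Hardy inequality [11, Theorem 4.4(i)].

### What is new

We replace all four ingredients by the inequality
$$
\frac{|u(x)-u(y)|^q}{|x-y|^b}\le G(x)+G(y),\qquad G\in L^1(\mathbb R^N).
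$$
It involves no weight and no dilation. Its left side is convex in $(q,b)$, so it needs checking only at the vertices of $\mathcal H$, where it follows from the triangle inequality. Setting $y=tx$ then produces both the weight $|x|^{-b}$ and the rate $|t-1|^b$.

The idea of testing with a dilation increment and using convexity is due to Perera and Sportelli, and we keep it. Pointwise inequalities of the above kind go back to Hajłasz [6], and to Hu [7] and Yang [12] for fractional orders. The vertex case $(q,b)=(p,sp)$ is the known inclusion of a fractional Sobolev space in a Hajłasz space; compare [2, Theorem 3.5]. We prove it by the classical device of averaging over a third point, which [11] uses on each annulus. The simplification comes from keeping the estimate pointwise, for all of $\mathcal H$ at once, and only then integrating.

Section 2 contains the complete proof of Theorem 1. It needs neither (4) nor a scaling common to the two operators. Section 3 gives two extensions that are, to my knowledge, new: equality is allowed in (C), and for radial solutions (C) can be dropped when $p_2\le p_1$, $s_2>1/2$ and $s_2p_2>1$.

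## 2. Proof of Theorem 1

We fix a finite-valued Borel representative of $u$.

**Lemma 2.** *For every $u\in W$ there is an integrable function $G:\mathbb R^N\to[0,\infty]$ such that*
$$
\frac{|u(x)-u(y)|^q}{|x-y|^b}\le G(x)+G(y)\qquad\text{for all }x\ne y\text{ and all }(q,b)\in\mathcal H. \tag{5}
$$

*Proof.* As a function of $(q,b)$, the left side is either zero or the exponential of a linear function, so it is convex. It therefore suffices to find a $G$ for each of the four points that generate $\mathcal H$, and to add these four functions.

At $(p_i^*,0)$, take $G=|2u|^{p_i^*}$.

At $(p,sp)=(p_i,s_ip_i)$, let $B$ be the open ball that has the segment $[x,y]$ as a diameter. For $z\in B$, both $|x-z|$ and $|y-z|$ are at most $|x-y|$. Hence
$$
\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\le 2^p\,\frac{|u(x)-u(z)|^p}{|x-z|^{N+sp}}+2^p\,\frac{|u(y)-u(z)|^p}{|y-z|^{N+sp}} .
$$
Integrate over $z\in B$. Since $|B|=c_N|x-y|^N$, we obtain (5) with
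$$
G(x)=\frac{2^p}{c_N}\int\frac{|u(x)-u(z)|^p}{|x-z|^{N+sp}}\,dz .
$$
This function is integrable because $K_i(u)<\infty$. ∎

We also use the standard Taylor bound: for $p>1$ and $a,c\in\mathbb R$,
$$
0\le\frac{|c|^p-|a|^p}{p}-J_p(a)(c-a)\le C_p\,(|a|+|c|)^{p-\min\{p,2\}}\,|c-a|^{\min\{p,2\}}. \tag{6}
$$
Indeed, the middle term equals $\int_a^c(J_p(\tau)-J_p(a))\,d\tau$. The function $J_p$ is increasing, is $(p-1)$-Hölder if $p\le2$, and has derivative $(p-1)|\tau|^{p-2}$ if $p>2$.

*Proof of Theorem 1.* We may assume $u\ne0$. Then (2) gives $\lambda>0$ and $L(u)<\infty$. Put
$$
E=\frac{K_1}{p_1}+\frac{K_2}{p_2}-\frac{\lambda L}{q},\qquad r=\min\{q,2\},\qquad u_t(x)=u(tx)\quad\left(\tfrac12\le t\le2\right).
$$
Constants $C$ may depend on $u$ and the parameters, but not on $t$. The function $u_t$ lies in $W$ and is radial if $u$ is. A change of variables gives
$$
\Phi(t):=E(u_t)=\sum_{i=1}^2\frac{t^{s_ip_i-N}}{p_i}K_i(u)-\frac{\lambda\,t^{b-N}}{q}L(u).
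$$
Thus $\Phi$ is smooth, and (3) says exactly that $\Phi'(1)=0$.

Set $y=tx$ in (5) and integrate in $x$:
$$
L(u_t-u)\le(1+t^{-N})\,\|G\|_1\,|t-1|^b. \tag{7}
$$

Now apply the lower bound in (6) to the integrands of $K_1$ and $K_2$, and use (1) with $v=u_t-u$. This gives the first inequality below. The upper bound in (6) gives the second:
$$
\begin{aligned}
E(u)-E(u_t)&\le\lambda\int\left(\frac{|u_t|^q-|u|^q}{q}-J_q(u)(u_t-u)\right)\frac{dx}{|x|^b}\\
&\le C\int(|u|+|u_t|)^{q-r}\,|u_t-u|^r\,\frac{dx}{|x|^b}.
\end{aligned} \tag{8}
$$
Since $L(u_t)$ is bounded, Hölder's inequality and (7) yield
$$
\Phi(1)-\Phi(t)\le C\,L(u_t-u)^{r/q}\le C\,|t-1|^{br/q}. \tag{9}
$$
By (C), $br/q=2b/\max\{q,2\}>1$. Divide (9) by $|t-1|$. Letting $t\downarrow1$ gives $\Phi'(1)\ge0$, and letting $t\uparrow1$ gives $\Phi'(1)\le0$. ∎

## 3. Further consequences of the pointwise inequality

Nothing in this section is needed for Theorem 1.

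### Finiteness of the potential

The proof took $L(u)<\infty$ from the equation. In fact $L$ is finite on all of $W$, so the right side of (1) always converges absolutely. This also follows without Hardy's inequality.

For any $u\in W$ we have $u_{2^k}\to0$ in $L^{p_1^*}$. Hence $|u|\le\sum_{k\ge0}|u_{2^{k+1}}-u_{2^k}|$ almost everywhere. Estimate (7) holds for every $u\in W$, and $b<N$, so
$$
L(u)^{1/q}\le L(u_2-u)^{1/q}\sum_{k\ge0}2^{k(b-N)/q}<\infty .
$$

### Equality in (C)

**Proposition 3.** *Theorem 1 also holds when $2b=\max\{q,2\}$.*

*Proof.* Let $h=|t-1|$ with $\frac12\le t\le2$, and take $y=tx$ in the proof of Lemma 2. The points $z\in B$ satisfy $|z-x|\le2h|x|$ and $|z-y|\le2h|y|$. Bound the left side of (5) by the sum of its values at the four generating points, keep these restrictions on $z$, and integrate in $x$. We get
$$
\frac{L(u_t-u)}{h^b}\le\sum_{i=1}^2\|u_t-u\|_{p_i^*}^{p_i^*}+C\sum_{i=1}^2\iint_{|z-x|\le2h|x|}\frac{|u(x)-u(z)|^{p_i}}{|x-z|^{N+s_ip_i}}\,dx\,dz .
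$$
As $t\to1$, the first sum tends to zero by continuity of dilations in Lebesgue spaces. The second tends to zero by dominated convergence. So $L(u_t-u)=o(h^b)$.

Since now $br/q=1$, the first inequality in (9) gives $\Phi(1)-\Phi(t)\le o(h)$. As before, $\Phi'(1)=0$. ∎

### Removing (C) for radial solutions

Under (4), every point of $\mathcal H$ satisfies $b\le s_2q$ and $b\le s_2p_2$, with equality in both at $(p_2,s_2p_2)$. So (C) holds at some point of $\mathcal H$ exactly when $s_2>1/2$ and $s_2p_2>1$. We show that in this case the identity holds at every point of $\mathcal H$.

**Theorem 4.** *Assume $p_2\le p_1$, $s_2>1/2$ and $s_2p_2>1$. Then for every $(q,b)\in\mathcal H$ and $\lambda\in\mathbb R$, every weak radial solution satisfies (3).*

Because (5) is pointwise, it applies to any deformation of $\mathbb R^N$, so we can cut off the dilation. Domain variations of this kind, and the kernel in (10), are standard; see [5, 10].

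*Proof.* Write $s=s_2$, $p=p_2$ and $m=\min\{p,2\}$. Then $sm>1$. Also $q\ge p$ on $\mathcal H$, so $m\le r=\min\{q,2\}$. As before, we may assume $\lambda>0$.

*Step 1: $u$ is essentially bounded on compact subsets of $\mathbb R^N\setminus\{0\}$.* Choose a radial representative $u(x)=U(|x|)$. The function $G$ constructed in Lemma 2 is then radial, say $G(x)=\Gamma(|x|)$, with $\Gamma\in L^1_{\rm loc}(0,\infty)$. By (5),
$$
|U(\rho)-U(\rho')|^p\le|\rho-\rho'|^{sp}\,\bigl(\Gamma(\rho)+\Gamma(\rho')\bigr).
$$
Fix $\tau\in(1/p,s)$ and an interval $I\Subset(0,\infty)$. Dividing by $|\rho-\rho'|^{1+\tau p}$ and integrating over $I\times I$ shows that $U\in W^{\tau,p}(I)$. Since $\tau p>1$, this space is contained in $L^\infty(I)$ [4, Theorem 8.2].

*Step 2: a localized identity.* Let $X(x)=\chi(|x|)\,x$ with $\chi\in C_c^\infty(0,\infty)$. Let $A\subset\mathbb R^N\setminus\{0\}$ be a compact annulus containing the support of $X$. For small $|h|$, the map $\phi_h=\mathrm{id}+hX$ is a smooth diffeomorphism, bi-Lipschitz uniformly in $h$. It fixes every point outside $A$, and so maps $A$ onto itself.

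Composition with $\phi_h^{-1}$ preserves $C_c^\infty$ and radial symmetry, and is bounded for both Gagliardo norms. Hence $w_h=u\circ\phi_h^{-1}$ is a radial element of $W$, and the derivation of (8) applies with $w_h$ in place of $u_t$. We have $w_h=u$ outside $A$, while $u$, $w_h$ and $|x|^{-b}$ are essentially bounded on $A$. Therefore
$$
E(u)-E(w_h)\le C\int_A|w_h-u|^m\,dx\le C\Bigl(\int_A|w_h-u|^p\,dx\Bigr)^{m/p}\le C|h|^{sm}=o(|h|).
$$
The last inequality is (5) at $(p,sp)$ with $y=\phi_h^{-1}(x)$, for which $|x-y|\le C|h|$.

By a change of variables,
$$
K_i(w_h)=\iint|u(x)-u(y)|^{p_i}\,\frac{\det D\phi_h(x)\,\det D\phi_h(y)}{|\phi_h(x)-\phi_h(y)|^{N+s_ip_i}}\,dx\,dy,\qquad
L(w_h)=\int|u|^q\,\frac{\det D\phi_h}{|\phi_h|^b}\,dx .
$$
Since $X$ is Lipschitz and $X(0)=0$, the $h$-derivatives of these integrands are bounded by a constant times the integrands at $h=0$. So $E(w_h)$ can be differentiated under the integral sign. By the one-sided bound above, its derivative at $h=0$ vanishes. Explicitly,
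$$
\begin{aligned}
&\sum_{i=1}^2\frac1{p_i}\iint\frac{|u(x)-u(y)|^{p_i}}{|x-y|^{N+s_ip_i}}
\left[\operatorname{div}X(x)+\operatorname{div}X(y)-(N+s_ip_i)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\right]dx\,dy\\
&\qquad=\frac\lambda q\int\frac{|u|^q}{|x|^b}\left[\operatorname{div}X(x)-b\,\frac{X(x)\cdot x}{|x|^2}\right]dx .
\end{aligned} \tag{10}
$$

*Step 3: removing the cutoff.* Take $X_k(x)=\eta(k^{-1}\log|x|)\,x$, where $\eta\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. These fields are uniformly Lipschitz. On any compact subset of $\mathbb R^N\setminus\{0\}$ they equal $x$ for large $k$. The brackets in (10) are therefore uniformly bounded, and converge almost everywhere to $N-s_ip_i$ and $N-b$ respectively. Dominated convergence gives (3). ∎

**Corollary 5.** *Assume (4), $s_2>1/2$ and $s_2p_2>1$. For $i=1,2$ and $\lambda\in\mathbb R$, the equation*
$$(-\Delta)^{s_1}_{p_1}u+(-\Delta)^{s_2}_{p_2}u=\lambda|u|^{p_i^*-2}u\quad\text{in }\mathbb R^N$$
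*has no nontrivial weak radial solution.*

*Proof.* Apply Theorem 4 at $(p_i^*,0)$ and subtract $N/p_i^*$ times (2) from (3). This gives $(N/p_j^*-N/p_i^*)K_j(u)=0$, where $j\ne i$. Under (4), the inequality $N<\alpha$ is equivalent to $p_1^*<p_2^*$. Hence $K_j(u)=0$, and so $u=0$. ∎

Theorem 4 and Corollary 5 answer the questions in [11, Remark 2.8 and Section 4.9(i), (iii)] when $s_2>1/2$ and $s_2p_2>1$. We do not settle them for the remaining parameters.
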